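\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Mb}{\overline{M}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A Short Proof of Boundary Regularity for Even Dimensional
Conformally Compact Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Helliwell's local and global theorems on finite
boundary regularity of conformally compact Einstein metrics in even
dimensions. For a scalar flat compactification in harmonic coordinates,
the gradient of the defining function turns out to be one derivative
smoother than the metric is known to be. This decouples the Einstein
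equation into scalar equations, which an elementary induction reduces to
the classical Dirichlet problem. Neither the ambient obstruction tensor
nor any expansion at the boundary is used, and optimal regularity of the
defining function is obtained along the way.
\end{abstract}

\section{Introduction}

A conformally compact Einstein metric $g_+$ on the interior of an
$n$-dimensional manifold $\Mb$ determines a conformal class on
$\partial M$. Many uses of this correspondence, in geometry and in
physics, require a compactification $g=\rho^2g_+$ with many derivatives
at the boundary. One therefore asks whether $g$ can be made as regular as
the metric $h$ that it induces on $\partial M$.

For odd $n$, the logarithmic terms found by Fefferman and Graham
\cite{FG} show that in general it cannot. For $n=4$, Anderson
\cite{And1,And2} approached the question through the Bach equation for a
constant scalar curvature compactification in harmonic coordinates. For
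smooth $h$, Chru\'sciel, Delay, Lee, and Skinner \cite{CDLS} answered it
using uniformly degenerate elliptic theory; see \cite{BH} for a local
version. Finite regularity in all even dimensions is due to Helliwell
\cite{Hel}. He treats the vanishing of the ambient obstruction tensor as
an elliptic system of order $n$, and derives its higher order boundary
conditions from the expansion of an approximately geodesic
compactification. For the defining function he appeals to the analysis of
the singular Yamabe problem in \cite{AC}. Jin \cite{Jin1,Jin2} later
weakened the a priori hypothesis and obtained optimal regularity of the
defining function, and Chang, Ge, Jin, and Qing \cite[Section 3]{CGJQ}
proved a version for adapted compactifications. These proofs also rest on
the obstruction tensor and on boundary conditions for the curvature and
its derivatives.

Here we prove Helliwell's theorems from the second order Einstein
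equation itself. We take $g$ to be scalar flat, which only requires
solving a linear equation, and we use harmonic coordinates. There are two
steps. First, $\Delta\rho$ and the components of $X=\mathrm{grad}\,\rho$
solve ordinary Neumann problems, and as a result $X$ gains a derivative
before $g$ does. The Einstein equation then says that each tangential
component $u$ of $g$ satisfies
\[
\rho\,\Delta u=N\,Xu,\qquad N=n-2,
\]
up to terms that are already regular enough. Second, if $u$ solves a
Dirichlet problem for such an equation, then so does $\Delta u$, with $N$
replaced by $N-2$. As $n$ is even, we arrive at $N=0$, where classical
Schauder theory applies.

Throughout, $\Mb$ is a $C^\infty$ manifold with boundary, $M$ is its
interior, and Einstein means $Ric_+=-(n-1)g_+$. In the following
statements $n=\dim M\geq4$ is even, $k\geq r\geq n$ are integers, and
$\sigma,\gamma\in(0,1)$.

\begin{main}\label{A}
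Let $U\subset\Mb$ be a neighborhood of $p\in\partial M$, and let $g_+$ be
an Einstein metric on $U\cap M$ which is $C^{r-1,\sigma}$ conformally
compact and has a $C^{k,\gamma}$ metric $h$ in its conformal infinity.
Then any $C^\infty$ coordinates for $\partial M$ near $p$ extend to
coordinates on a neighborhood $V\subset U$ of $p$, $C^{r,\sigma}$
compatible with the smooth structure, in which the following holds. There
is a defining function $\rho\in C^{k+1,\gamma}(V)$ for which $\rho^2g_+$
is a $C^{k,\gamma}$ metric on $V$ with boundary metric $h$.
\end{main}

\begin{main}\label{B}
Let $\Mb$ be compact, and let $g_+$ be an Einstein metric on $M$ which is
$C^{r-1,\sigma}$ conformally compact and has a $C^{k,\gamma}$ metric $h$
in its conformal infinity. Then there are a $C^{r,\sigma}$ diffeomorphism
$\Psi$ of $\Mb$ fixing $\partial M$ pointwise and a defining function
$\check\rho\in C^{k+1,\gamma}(\Mb)$ for which $\check\rho^2\Psi^*g_+$ is
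a $C^{k,\gamma}$ metric on $\Mb$ with boundary metric $h$. In particular,
$\Psi^*g_+$ is $C^{k,\gamma}$ conformally compact.
\end{main}

Theorems A and B of \cite{Hel} are these statements with the defining
function only in $C^{r-1,\sigma}$. Theorem C of \cite{Hel} is the last
sentence of Theorem \ref{B}, for $k\geq n+1$ and with some exponent
$\gamma'\leq\gamma$. So all three are included. The improved regularity
of the defining function agrees with that found by Jin. Our constructions
do not depend on $k$, so if $h$ is $C^\infty$, the resulting
compactification and defining function are $C^\infty$ too. We keep
Helliwell's a priori hypothesis, and make no claim under the weaker ones
of \cite{CDLS,Jin1,Jin2}.

Section \ref{background} states the classical facts that we use and
constructs the compactification and coordinates. Section \ref{equations}
derives the identities satisfied by $\rho$, and Section \ref{defining}
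uses them to carry out the first step above. Section \ref{regularity}
contains the second step and the proofs of Theorems \ref{A} and \ref{B}.

\section{Background}\label{background}

\subsection{Definitions and Classical Results}

A \emph{defining function} is a $C^1$ function $\rho$ that is positive in
the interior, with $\rho=0$ and $d\rho\neq0$ on the boundary. A metric
$g_+$ is \emph{$C^{m,\sigma}$ conformally compact} if $\rho^2g_+$ extends
to the boundary as a $C^{m,\sigma}$ metric whenever $\rho$ is a
$C^{m+1,\sigma}$ defining function. The metric induced on $\partial M$ is
the \emph{boundary metric}, and its conformal class is the
\emph{conformal infinity}.

Greek indices run from $0$ to $n-1$ and Roman indices from $1$ to $n-1$.
We write $V$ for a half ball $\{|x-p|<R,\ x^0\geq0\}$ centered on
$\{x^0=0\}$, and $D=V\cap\{x^0=0\}$. H\"older conditions are imposed on
compact subsets of $V$, so they hold up to $D$. If
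$f\in C^{l,\lambda}(V)$, $l\geq1$, vanishes on $D$, then
\begin{equation}\label{divide}
\frac{f}{x^0}=\int_0^1(\partial_0f)(tx^0,x')\,dt\in C^{l-1,\lambda}(V).
\end{equation}
Hence also $f/\rho\in C^{l-1,\lambda}(V)$ for any $C^{l,\lambda}$
defining function $\rho$. In particular, conformal compactness need only
be checked for one defining function.

The only boundary regularity result we use is the following; see
\cite[Sections 6.4 and 6.7]{GT} and \cite[Section 7]{ADN}.

\begin{thm}[Schauder regularity]\label{schauder}
Let $l\geq0$ and $0<\lambda<1$, and let $L$ be a scalar second order
elliptic operator with coefficients in $C^{l,\lambda}(V)$. Suppose that
$u\in C^0(V)\cap C^2(V\setminus D)$ and that $Lu$ extends to an element
of $C^{l,\lambda}(V)$. Then $u\in C^{l+2,\lambda}(V)$ if either
\begin{itemize}
\item[\rm(D)] $u|_D\in C^{l+2,\lambda}(D)$, or
\item[\rm(N)] $u\in C^{2,\lambda}(V)$ and $Yu\in C^{l+1,\lambda}(D)$ for
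a $C^{l+1,\lambda}$ vector field $Y$ transverse to $D$.
\end{itemize}
\end{thm}

We also use the corresponding existence theorem
\cite[Theorems 6.14 and 6.19]{GT}. If $\Omega$ is a smooth bounded
domain, and $L$ is elliptic with $C^{l,\lambda}(\overline\Omega)$
coefficients and nonpositive zeroth order coefficient, then $Lu=0$ has a
solution in $C^{l+2,\lambda}(\overline\Omega)$ with any prescribed
$C^{l+2,\lambda}$ boundary values.

Finally, we recall some facts from \cite{DK}. Near an interior point, a
$C^{m,\lambda}$ metric, $m\geq2$, has harmonic coordinates of class
$C^{m+1,\lambda}$, and an Einstein metric is smooth in such coordinates.
In harmonic coordinates the Laplacian on functions is
$\Delta=g^{\alpha\beta}\partial_\alpha\partial_\beta$, and
\begin{equation}\label{ricci}
-2Ric_{\alpha\beta}=\Delta g_{\alpha\beta}-Q_{\alpha\beta},
\end{equation}
with $Q$ polynomial in $g$, $g^{-1}$, and $\partial g$. Here and below,
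$\Delta$ and vector fields act on the components of a tensor as they do
on functions.

\subsection{Scalar Flat Compactification and Harmonic Coordinates}

We use the gauge of \cite{And1,Hel}, with the constant scalar curvature
taken to be zero. Recall that for $u>0$, the metric $u^{4/(n-2)}\hat g$
is scalar flat exactly when $u$ is annihilated by the conformal Laplacian
$L_{\hat g}=\hat\Delta-\frac{n-2}{4(n-1)}\hat S$, where $\hat S$ is the
scalar curvature of $\hat g$.

\begin{prop}\label{gauge}
Under the hypotheses of Theorem \ref{A}, the given boundary coordinates
extend to $C^{r,\sigma}$ coordinates $\{x^\alpha\}$ identifying a
neighborhood of $p$ with a half ball $V$, and there is a defining
function $\rho$ on $V$, such that:
\begin{enumerate}
\item $g=\rho^2g_+$ is scalar flat with boundary metric $h$, and
$\Delta x^\alpha=0$;
\item in these coordinates,
$g_{\alpha\beta},\rho\in C^{r-1,\sigma}(V)\cap C^\infty(V\setminus D)$;
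\item on $V\setminus D$, the coordinates are $C^\infty$ compatible with
the harmonic charts of $g_+$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend the boundary coordinates to smooth coordinates $\{y^\alpha\}$ with
$y^0$ a defining function, and let $\hat g=(y^0)^2g_+$. Choose a positive
function $\phi\in C^{r-1,\sigma}$ near $p$ such that
$\phi^{4/(n-2)}\hat g$ induces $h$. For small $\varepsilon$, on the half
ball of radius $\varepsilon$ about $p$, the function
$w=\cos(y^0/\varepsilon)$ satisfies $w\geq\cos1$ and
\[
L_{\hat g}w=-\varepsilon^{-2}\hat g^{00}w+O(\varepsilon^{-1})<0.
\]
Inside this half ball take a smooth domain $\Omega$ whose closure is a
neighborhood of $p$ in $\Mb$. The operator $z\mapsto L_{\hat g}(wz)$ has
$C^{r-3,\sigma}$ coefficients and negative zeroth order coefficient. So
there is $u=wz\in C^{r-1,\sigma}(\overline\Omega)$ with $L_{\hat g}u=0$
and $u=\phi$ on $\partial\Omega$, and $u>0$ by the maximum principle for
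$z$. Set $\rho=u^{2/(n-2)}y^0$. Then $g=u^{4/(n-2)}\hat g$ is a scalar
flat $C^{r-1,\sigma}$ metric inducing $h$ near $p$.

Next solve $\Delta x^\alpha=0$ in $\Omega$ with $x^\alpha=y^\alpha$ on
$\partial\Omega$. The coefficients are $C^{r-2,\sigma}$, so
$x^\alpha\in C^{r,\sigma}(\overline\Omega)$. By the maximum principle and
Hopf's lemma, $x^0>0$ in $\Omega$ and $\partial x^0/\partial y^0>0$ at
$p$. Thus the $x^\alpha$ are coordinates near $p$, and $g$ and $\rho$
remain $C^{r-1,\sigma}$ in them.

In an interior harmonic chart for $g_+$, the metric $g_+$ is smooth and
$L_{g_+}\rho^{(n-2)/2}=0$. By interior elliptic regularity $\rho$ is
smooth in that chart, hence so is $g$, and hence so are the $g$-harmonic
functions $x^\alpha$. This gives the remaining assertions.
\end{proof}

Until the proof of Theorem \ref{B}, we fix this compactification and
these coordinates.

\section{Deriving the Equations}\label{equations}

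With all operations taken with respect to $g$, set
\[
X=\mathrm{grad}\,\rho,\qquad \mu=\frac1n\Delta\rho,\qquad
P=\frac1{n-2}Ric.
\]
Since $r-1\geq3$, these are at least $C^1$ on $V$. Let $S_h$ and
$\Delta_h$ denote the scalar curvature and Laplacian of $h$.

\begin{prop}\label{identities}
The following identities hold.
\begin{itemize}
\item On $V\setminus D$, for any smooth function $u$:
\begin{align}
\nabla^2\rho+\rho P&=\mu g,\label{einstein}\\
d\mu&=-P(X,\cdot),\label{dmu}\\
\Delta\mu&=\rho|P|^2,\label{lapmu}\\
[\Delta,X]u&=2\langle\nabla^2\rho,\nabla^2u\rangle
 -(n-4)\langle d\mu,du\rangle.\label{comm}
\end{align}
\item On $D$, the field $X$ is the inward unit normal, and for any
$u\in C^2(V)$:
\begin{align}
X\mu&=\frac{S_h}{2(n-2)}-\frac{n-1}{2}\mu^2,\label{gauss}\\
\Delta u&=X(Xu)+\Delta_hu+(n-2)\mu Xu.\label{split}
\end{align}
\end{itemize}
\end{prop}

None of this is new. Equations \eqref{einstein} and \eqref{dmu} are the
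standard prolongation of the conformally Einstein condition \cite{BEG},
and \eqref{lapmu} is an identity of Obata type that has been used in
rigidity and compactness problems \cite{Rau,WZ}.

\begin{proof}
By the conformal change formula for the Ricci tensor, the Einstein
equation reads
\[
Ric+(n-2)\rho^{-1}\nabla^2\rho
 +\bigl(\rho^{-1}\Delta\rho+(n-1)\rho^{-2}(1-|X|^2)\bigr)g=0.
\]
Multiplying by $\rho^2$ shows that $|X|=1$ on $D$. Because $g$ is scalar
flat, $P$ is trace free and divergence free. So the trace free part of
the equation above is \eqref{einstein}. Since
$\mathrm{div}\,\nabla^2\rho=d\Delta\rho+Ric(X,\cdot)$, the divergence of
\eqref{einstein} is
\[
n\,d\mu+(n-2)P(X,\cdot)+P(X,\cdot)=d\mu,
\]
which is \eqref{dmu}. Another divergence gives
$\Delta\mu=-\langle P,\nabla^2\rho\rangle=\rho|P|^2$. Bochner's formula
\[
\Delta(Xu)=X\Delta u+\langle d\Delta\rho,du\rangle
 +2\langle\nabla^2\rho,\nabla^2u\rangle+2Ric(X,\mathrm{grad}\,u)
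\]
together with \eqref{dmu} gives \eqref{comm}.

By continuity \eqref{einstein} and \eqref{dmu} hold on $D$, where the
first says that $\nabla_YX=\mu Y$ for every vector $Y$. Thus $D$ is
umbilic, and the Gauss equation is
$S_h=-2Ric(X,X)+(n-1)(n-2)\mu^2$. With \eqref{dmu}, this is
\eqref{gauss}. Finally, the trace of $\nabla^2u$ over $TD$ is
$\Delta_hu+(n-1)\mu Xu$, while $\nabla^2u(X,X)=X(Xu)-\mu Xu$. Adding
these gives \eqref{split}.
\end{proof}

\section{Regularity of the Defining Function}\label{defining}

For a fixed $\lambda\in(0,1)$, abbreviate
\[
\C^l=C^{l,\lambda}(V)\cap C^\infty(V\setminus D),\qquad
\C^l(D)=C^{l,\lambda}(D).
\]
A function on $V\setminus D$ is said to lie in $\C^l$ if it has an
extension that does, and a tensor lies in $\C^l$ if its components do.

Since $X^\alpha=g^{\alpha\beta}\partial_\beta\rho$, one would not expect
to control more derivatives of $X$ than of $g$. The next lemma gains one
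more, and this is what decouples the Einstein equation.

\begin{lemma}\label{gain}
Let $m\geq3$. If $g,\rho\in\C^m$ and $h\in\C^{m+1}(D)$, then
\[
\mu\in\C^m,\qquad\rho\in\C^{m+2},\qquad X\in\C^{m+1}.
\]
\end{lemma}

\begin{proof}
We apply Theorem \ref{schauder} three times to
$\Delta=g^{\alpha\beta}\partial_\alpha\partial_\beta$, whose coefficients
are in $\C^m$.

We have $P\in\C^{m-2}$ and $X\in\C^{m-1}$, so \eqref{dmu} gives
$\mu\in\C^{m-1}\subset\C^2$. Then \eqref{lapmu} and \eqref{gauss} give
$\Delta\mu\in\C^{m-2}$ and $X\mu|_D\in\C^{m-1}(D)$. By (N), $\mu\in\C^m$.

Next, $\Delta\rho=n\mu\in\C^m$ and $\rho|_D=0$. By (D),
$\rho\in\C^{m+2}$, and consequently $X\in\C^m$.

Finally, put $u=x^\alpha$ in \eqref{comm} and \eqref{split}. As
$Xu=X^\alpha$ and $\Delta u=0$, we get
\begin{align*}
\Delta X^\alpha&=2\langle\nabla^2\rho,\nabla^2x^\alpha\rangle
 -(n-4)\langle d\mu,dx^\alpha\rangle\in\C^{m-1},\\
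X(X^\alpha)|_D&=-\Delta_hx^\alpha-(n-2)\mu X^\alpha\in\C^m(D).
\end{align*}
Here we used that the Hessians involve only one derivative of $g$, and
$\Delta_hx^\alpha$ only one derivative of $h$. By (N),
$X^\alpha\in\C^{m+1}$.
\end{proof}

The last boundary condition is an analogue, with $\rho$ in place of
$x^0$, of the Neumann conditions for $g^{0\alpha}$ used by Anderson,
Katsuda, Kurylev, Lassas, and Taylor \cite{AKKLT}.

\section{Local and Global Regularity}\label{regularity}

\subsection{A Scalar Equation}

On a flat half space, $x^0\Delta u=N\partial_0u$ is the equation of
Weinstein's generalized axially symmetric potentials. It is classical
that the Laplacian takes its solutions to solutions with parameter
$N-2$; see \cite{Wei1,Wei2}. We use the same recursion, keeping track of
error terms and boundary values.

\begin{lemma}\label{scalar}
Suppose $g\in\C^m$ and $\rho\in\C^{m+1}$. Let $N\geq0$ be even and
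$N<l\leq m$. Suppose that $u\in\C^l$, that $u|_D\in\C^{l+1}(D)$, and that
\[
\rho\,(\Delta u-e)=N\,Xu+f\quad\text{on }V\setminus D
\]
for some $e\in\C^{l-1}$ and $f\in\C^l$. Then $u\in\C^{l+1}$.
\end{lemma}

\begin{proof}
Note that $X\in\C^m$ and $\nabla^2\rho,\mu\in\C^{m-1}$. Put
$v=\Delta u-e$, so that
\begin{equation}\label{v}
\rho v=N\,Xu+f.
\end{equation}
By (D), it is enough to show that $v\in\C^{l-1}$. We argue by induction
on $N$.

\emph{Case 1: $N=0$.} Here $v=f/\rho$, so by \eqref{divide} we only need
$f|_D=0$. Suppose that, say, $f(q)>0$ at some $q\in D$. Then
$\Delta u\geq c/x^0$ with $c>0$ on a small coordinate box $K$ about $q$,
so the integral of $\Delta u$ over $K\cap\{x^0>\varepsilon\}$ tends to
infinity as $\varepsilon\to0$. But $du$ is bounded on $K$ since
$l\geq1$, so this integral stays bounded by the divergence theorem, a
contradiction.

\emph{Case 2: $N\geq2$.} Now $l\geq3$ and $v\in\C^{l-2}\subset C^1(V)$.
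Apply $\Delta$ to \eqref{v}. Since
$\Delta(\rho v)=\rho\Delta v+2Xv+n\mu v$ and $\Delta u=v+e$, we obtain
\[
\rho\,\Delta v=(N-2)Xv+\tilde f,\qquad
\tilde f=N\,Xe+N[\Delta,X]u+\Delta f-n\mu v.
\]
Each term of $\tilde f$ is in $\C^{l-2}$, the commutator by
\eqref{comm}. Next apply $X$ to \eqref{v} and restrict to $D$, where
$\rho=0$ and $X\rho=1$. This gives $v=N\,X(Xu)+Xf$. Eliminating $X(Xu)$
by \eqref{split}, we find that on $D$,
\[
(N-1)\,v=N\bigl(\Delta_hu+(n-2)\mu Xu-e\bigr)-Xf\in\C^{l-1}(D).
\]
As $N\neq1$, the function $v$ satisfies the hypotheses of the lemma with
$(N,l,e,f)$ replaced by $(N-2,l-2,0,\tilde f)$. By induction,
$v\in\C^{l-1}$.
\end{proof}

The condition $l>N$ is needed, as $u=(x^0)^{N+1}\log x^0$ shows in the
flat case. With $N=n-2$, it accounts for the hypothesis $r\geq n$.

\subsection{Local Regularity}

\begin{lemma}\label{step}
Let $m\geq n-1$. If $g,\rho\in\C^m$ and $h\in\C^{m+1}(D)$, then
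$g\in\C^{m+1}$ and $\rho\in\C^{m+2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{gain}, $\mu\in\C^m$, $\rho\in\C^{m+2}$, and
$X\in\C^{m+1}$. In \eqref{einstein}, write $2\nabla^2\rho$ as the Lie
derivative of $g$ along $X$, and use \eqref{ricci} for $P$. The
tangential components become
\[
\rho\,(\Delta g_{ij}-Q_{ij})=(n-2)Xg_{ij}+f_{ij},
\]
where
\[
f_{ij}=(n-2)\bigl(g_{i\alpha}\partial_jX^\alpha
 +g_{j\alpha}\partial_iX^\alpha-2\mu g_{ij}\bigr)\in\C^m.
\]
Moreover $Q_{ij}\in\C^{m-1}$ and $g_{ij}|_D=h_{ij}\in\C^{m+1}(D)$. Lemma
\ref{scalar}, with $N=n-2$ and $l=m$, gives $g_{ij}\in\C^{m+1}$.

The other components are determined algebraically by
$g_{\alpha\beta}X^\beta=\partial_\alpha\rho$. Near $D$ we have $X^0>0$,
and so
\[
g_{\alpha0}=\frac{\partial_\alpha\rho-g_{\alpha j}X^j}{X^0}.
\]
Taking first $\alpha=i$ and then $\alpha=0$, and recalling that $g$ is
smooth away from $D$, we conclude that $g_{i0},g_{00}\in\C^{m+1}$.
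\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\rho$ and $\{x^\alpha\}$ from Proposition \ref{gauge}. Lemma
\ref{step} with $\lambda=\min(\sigma,\gamma)$ and $m=r-1$ shows that $g$
and $\rho$ are in $C^r(V)\subset C^{r-1,\gamma}(V)$. Now take
$\lambda=\gamma$ and apply the lemma with $m=r-1,r,\dots,k-1$ in turn.
The result is $g\in C^{k,\gamma}(V)$ and $\rho\in C^{k+1,\gamma}(V)$.
\end{proof}

\subsection{Global Regularity}

As in \cite{Hel}, we assemble the new charts into an atlas and then
smooth the identity map, an idea credited there to Biquard.

\begin{proof}[Proof of Theorem \ref{B}]
Let $\A$ be the given smooth structure. Let $\B$ be a finite atlas
consisting of boundary charts from the proof of Theorem \ref{A} and
interior harmonic charts for $g_+$. These charts are $C^{r,\sigma}$
compatible with $\A$, and over $M$ they are $C^\infty$ compatible with
one another by Proposition \ref{gauge}.

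Consider two overlapping boundary charts, with data $(x,\rho,g)$ and
$(\tilde x,\tilde\rho,\tilde g)$. Both metrics are scalar flat and induce
$h$, so $u=(\tilde\rho/\rho)^{(n-2)/2}$ satisfies $\Delta u=0$, with
$u=1$ on the boundary. By (D), $u$ is $C^{k+1,\gamma}$ in the chart $x$,
so $\tilde g$ is $C^{k,\gamma}$ in that chart. The functions
$\tilde x^\alpha$ are $\tilde g$-harmonic with smooth boundary values, so
by (D) again they are $C^{k+1,\gamma}$ functions of $x$. Thus $\B$ is a
$C^{k+1,\gamma}$ atlas.

Let $\{\chi_a\}$ be a $C^{k+1,\gamma}$ partition of unity on $(\Mb,\B)$
subordinate to the charts. Let $\rho_a$ be the defining function of the
$a$th chart, with $\rho_a=1$ for interior charts, and set
$\rho_*=\sum\chi_a\rho_a$. In a boundary chart, $\rho_*/\rho_a$ is
positive, $C^{k+1,\gamma}$, and equal to $1$ on the boundary. So with
respect to $\B$, $\rho_*$ is a $C^{k+1,\gamma}$ defining function, and
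$\rho_*^2g_+$ is a $C^{k,\gamma}$ metric with boundary metric $h$.

It remains to find a $C^{k+1,\gamma}$ diffeomorphism
$F:(\Mb,\B)\to(\Mb,\A)$ that fixes $\partial M$ pointwise. Indeed,
$\Psi=F^{-1}$ is then a $C^{r,\sigma}$ diffeomorphism of $(\Mb,\A)$, and
$\check\rho=\rho_*\circ\Psi$ and
$\check\rho^2\Psi^*g_+=\Psi^*(\rho_*^2g_+)$ have the required properties.

Embed the smooth double of $(\Mb,\A)$ in some $\mathbb{R}^d$, and let
$\pi$ be a smooth retraction of a tubular neighborhood onto it. The
inclusion $\iota:\Mb\to\mathbb{R}^d$ is $C^1$ with respect to $\B$. In an
interior chart, let $\iota_a^\varepsilon$ be a mollification of $\iota$
at scale $\varepsilon$. In a boundary chart, extend
$\iota(x^0,x')-\iota(0,x')$ to a $C^1$ function odd in $x^0$, mollify it
with a radial kernel, and add back the smooth function $\iota(0,x')$ to
get $\iota_a^\varepsilon$. Near the support of $\chi_a$, the map
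$\iota_a^\varepsilon$ is smooth in its chart, equals $\iota$ on
$\partial M$, and tends to $\iota$ in $C^1$. Therefore
\[
F_\varepsilon=\pi\circ\sum_a\chi_a\iota_a^\varepsilon
\]
is a $C^{k+1,\gamma}$ map from $(\Mb,\B)$ to the double which fixes
$\partial M$ pointwise and tends to $\iota$ in $C^1$. Let $y$ be a smooth
function on the double that is positive exactly on $M$ and restricts to a
defining function. By \eqref{divide}, $(y\circ F_\varepsilon)/y\to1$
uniformly on $M$, so $F_\varepsilon(M)\subset M$ for small $\varepsilon$.
A boundary preserving self-map of a compact manifold that is sufficiently
$C^1$ close to the identity is a diffeomorphism
\cite[Chapter 2, Section 1]{Hir}. So $F=F_\varepsilon$ will do for small
$\varepsilon$.
\end{proof}

\begin{thebibliography}{AKKLT04}

\bibitem[ADN59]{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg,
\emph{Estimates near the boundary for solutions of elliptic partial
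differential equations satisfying general boundary conditions. I},
Comm. Pure Appl. Math. \textbf{12} (1959), 623--727.

\bibitem[And03]{And1} M.~T. Anderson, \emph{Boundary regularity,
uniqueness and non-uniqueness for AH Einstein metrics on 4-manifolds},
Adv. Math. \textbf{179} (2003), 205--249.

\bibitem[And08]{And2} M.~T. Anderson, \emph{Einstein metrics with
prescribed conformal infinity on 4-manifolds}, Geom. Funct. Anal.
\textbf{18} (2008), 305--366.

\bibitem[AKKLT04]{AKKLT} M.~Anderson, A.~Katsuda, Y.~Kurylev, M.~Lassas,
and M.~Taylor, \emph{Boundary regularity for the Ricci equation,
geometric convergence, and Gel'fand's inverse boundary problem},
Invent. Math. \textbf{158} (2004), 261--321.

\bibitem[AC96]{AC} L.~Andersson and P.~T. Chru\'sciel, \emph{Solutions of
the constraint equations in general relativity satisfying ``hyperboloidal
boundary conditions''}, Dissertationes Math. \textbf{355} (1996).

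\bibitem[BEG94]{BEG} T.~N. Bailey, M.~G. Eastwood, and A.~R. Gover,
\emph{Thomas's structure bundle for conformal, projective and related
structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem[BH14]{BH} O.~Biquard and M.~Herzlich, \emph{Analyse sur un
demi-espace hyperbolique et poly-homog\'en\'eit\'e locale}, Calc. Var.
Partial Differential Equations \textbf{51} (2014), 813--848.

\bibitem[CGJQ24]{CGJQ} S.-Y.~A. Chang, Y.~Ge, X.~Jin, and J.~Qing,
\emph{Perturbation compactness and uniqueness for a class of conformally
compact Einstein manifolds}, Adv. Nonlinear Stud. \textbf{24} (2024);
arXiv:2107.03075.

\bibitem[CDLS05]{CDLS} P.~T. Chru\'sciel, E.~Delay, J.~M. Lee, and D.~N.
Skinner, \emph{Boundary regularity of conformally compact Einstein
metrics}, J. Differential Geom. \textbf{69} (2005), 111--136.

\bibitem[DK81]{DK} D.~M. DeTurck and J.~L. Kazdan, \emph{Some regularity
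theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{14} (1981), 249--260.

\bibitem[FG85]{FG} C.~Fefferman and C.~R. Graham, \emph{Conformal
invariants}, Ast\'erisque, hors s\'erie (1985), 95--116.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial
differential equations of second order}, Springer, 2001.

\bibitem[Hel08]{Hel} D.~W. Helliwell, \emph{Boundary regularity for
conformally compact Einstein metrics in even dimensions}, Comm. Partial
Differential Equations \textbf{33} (2008), 842--880; arXiv:0705.2625.

\bibitem[Hir76]{Hir} M.~W. Hirsch, \emph{Differential topology},
Springer, 1976.

\bibitem[Jin19]{Jin1} X.~Jin, \emph{Finite boundary regularity for
conformally compact Einstein manifolds of dimension 4}, arXiv:1911.01885.

\bibitem[Jin21]{Jin2} X.~Jin, \emph{Boundary estimate of asymptotically
hyperbolic Einstein manifolds of even dimension}, arXiv:2110.09830.

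\bibitem[Rau19]{Rau} S.~Raulot, \emph{Scalar flat compactifications of
Poincar\'e--Einstein manifolds and applications}, arXiv:1909.08274.

\bibitem[WZ21]{WZ} F.~Wang and H.~Zhou, \emph{A note on the compactness
of Poincar\'e--Einstein manifolds}, arXiv:2106.01704.

\bibitem[Wei53]{Wei1} A.~Weinstein, \emph{Generalized axially symmetric
potential theory}, Bull. Amer. Math. Soc. \textbf{59} (1953), 20--38.

\bibitem[Wei55]{Wei2} A.~Weinstein, \emph{On a class of partial
differential equations of even order}, Ann. Mat. Pura Appl. (4)
\textbf{39} (1955), 245--254.

\end{thebibliography}

\end{document}
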